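\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{question}[thrm]{Question}
\numberwithin{equation}{section}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title{The diameter of $2$-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $2$-associahedron $W_\n$, where $\n=(n_1,\ldots,n_r)$, records the degenerations of $r$ parallel lines, the $i$-th of which carries $n_i$ points. Associahedra and multiplihedra are special cases. The diameter of the graph of every $2$-associahedron is determined here up to an absolute constant factor. If $N$ is the total number of points, this diameter has order $r+N+\sum n_i\log_2(N/n_i)$. Sharp estimates are also obtained when a single line carries all the points. The multiplihedron with $N\geq12$ points has diameter exactly $3N-9$. When $r=o(N)$, the diameter is asymptotic to $4N$ if the occupied line is the first of a growing number of lines, and to $6N$ if there is a growing number of lines on each side of it.
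\end{abstract}
\maketitle

\section{Introduction}

The ways in which points on a line can collide are indexed by planar rooted trees, and these trees are the faces of the associahedron. Its vertices are the binary trees and its edges are the rotations between them. Bottman \cite{Bottman2019} introduced a two-dimensional version of this object in order to describe the functoriality of Fukaya categories. There, points move on $r$ vertical lines of the plane, and the lines may collide as well. If the $i$-th line carries $n_i$ points and $\n=(n_1,\ldots,n_r)$, the degenerations are the faces of an abstract polytope $W_\n$, the \emph{$2$-associahedron}. Its dimension is $N+r-3$, where $N=n_1+\cdots+n_r$. It is an associahedron when there is one line or one point, and Stasheff's multiplihedron when $\n=(N,0)$. Fan realizations of $2$-associahedra are constructed in \cite{BackmanBottmanPoliakova2024}, and Hamilton cycles in their graphs are studied in \cite{BackmanHoangPoliakova2026}.

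The diameter of associahedra was found by Sleator, Tarjan, and Thurston in large dimension \cite{SleatorTarjanThurston1988} and by Pournin in all dimensions \cite{Pournin2014}. The same problem has since been considered for cyclohedra \cite{Pournin2017}, associahedra of type $D$ \cite{CeballosPilaud2016}, and graph associahedra \cite{Berendsohn2022,CardinalLangermanPerezLantero2018,MannevillePilaud2015}. To the author's knowledge, it has remained open for $2$-associahedra, even at the level of the order of magnitude. There are two reasons why one could expect a quadratic answer. The points of distinct lines can be interleaved arbitrarily, and each collision of points can take place before or after each of a long sequence of collisions of lines.

Throughout, $\n$ is a non-zero vector of non-negative integers, $\Delta(\n)$ is the diameter of the graph of $W_\n$, and
$$
H=\sum_{n_i>0}n_i\log_2\frac{N}{n_i}\mbox{.}
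$$
Thus, $H/N$ is the entropy of the distribution of the points among the lines. The order of magnitude of $\Delta(\n)$ is given, for all $\n$, by the following theorem.

\begin{thrm}\label{Thm.1}
For every $\n$,
$$
\frac{H}{12}+\frac{N}{3}+r-4\leq\Delta(\n)\leq12H+24N+8r\mbox{.}
$$
\end{thrm}

In particular, the largest diameter of a $d$-dimensional $2$-associahedron has order $d\log d$. A family of $2$-associahedra has diameter linear in the dimension if and only if $H=O(N+r)$.

The entropy vanishes when a single line is occupied. The empty lines still affect the leading coefficient of the diameter, even when they are far fewer than the points.

\begin{thrm}\label{Thm.2}
Assume that $n_i=N$ for some $i$. Let $k$ be a positive integer such that $k\leq N/12$ and $k\leq r-i$. Further assume that either $i=1$, in which case set $c=1$, or $i>k$, in which case set $c=2$. Then
$$
(2+2c)N-12k-\frac{52N}{k}\leq\Delta(\n)\leq(2+2c)N+6r\mbox{.}
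$$
\end{thrm}

When $k$ goes to infinity and $r=o(N)$, the diameter is therefore asymptotic to $4N$ in the first case and to $6N$ in the second. For multiplihedra, it is exactly $3N-9$ as soon as $N\geq12$ (see Proposition \ref{Prop.mult}).

The closest earlier result is due to Berendsohn \cite{Berendsohn2022}, who expressed the order of the diameter of caterpillar associahedra in terms of an entropy. His polytopes are different, but the idea of routing paths through a nearly optimal search tree is already in his work. The upper bounds below also use the heavy paths of Sleator and Tarjan \cite{SleatorTarjan1983}. The lower bounds are obtained by deleting a part of the structure and counting the moves that survive, separately from those that do not, in the manner of \cite{Pournin2014}. The term $H$ is then supplied by the encoding method of \cite{SleatorTarjanThurston1992}.

The graph of $W_\n$ is described in Section \ref{Sec.prelim}. Theorem \ref{Thm.1} is proven in Section \ref{Sec.general} and Theorem \ref{Thm.2} in Section \ref{Sec.single}. Section \ref{Sec.conc} deals with multiplihedra and with the questions that are left open.

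\section{Preliminaries}\label{Sec.prelim}

A \emph{binary tree} is a planar rooted tree in which every node is either a leaf or an \emph{inner node} with two children. Every node counts among its own descendants. The tree with left subtree $P$ and right subtree $Q$ is written $(P\,Q)$. A \emph{rotation} replaces a subtree $((P\,Q)\,R)$ by $(P\,(Q\,R))$, or conversely. It involves two inner nodes. A \emph{twist} replaces a subtree $(P\,Q)$ by $(Q\,P)$ and involves one inner node. A \emph{left comb} is a binary tree in which every right child is a leaf, and right combs are defined symmetrically. In a binary tree whose leaves are $1,\ldots,r$ from left to right, each node is identified with the interval formed by the leaves below it.

\begin{definition}\label{Def.conf}
A \emph{configuration} is a triple $(S,B,\lambda)$ such that
\begin{enumerate}
\item $S$ is a binary tree whose leaves are the lines $1,\ldots,r$ from left to right,
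\item $B$ is a binary tree whose leaves are the $N$ points, where the points of any given line appear from left to right in their order along that line,
\item $\lambda$ maps the nodes of $B$ to nodes of $S$, sends each point to its line, and is such that $\lambda(x)\subseteq\lambda(y)$ whenever $x$ is a child of $y$.
\end{enumerate}
A node $x$ of $B$ is said to be \emph{placed at} $\lambda(x)$.
\end{definition}

\begin{definition}\label{Def.moves}
A \emph{move} is one of the following operations, or its inverse.
\begin{enumerate}
\item A \emph{rotation} in $B$ whose two nodes are placed at the same node of $S$, where they remain.
\item A \emph{slide}. If an inner node $x$ of $B$ is placed at $s$ and both children of $x$ are placed at descendants of the same child $s'$ of $s$, then $x$ is placed at $s'$ instead.
\item A \emph{twist} in $B$ at an inner node $x$ whose children are placed at descendants of distinct children of $\lambda(x)$. The map $\lambda$ is unchanged.
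\item A \emph{seam rotation}, that is, a rotation in $S$. It removes one interval from $S$ and adds another one, and it is only allowed when nothing is placed at the removed interval. Both $B$ and $\lambda$ are unchanged.
\end{enumerate}
\end{definition}

Configurations and moves are the vertices and the edges of $W_\n$. Here is the translation from \cite{Bottman2019}. A face of $W_\n$ consists of a seam tree, which records the collisions of lines, and of a tree of bubbles that lies over it. A bubble has one or several seams, which carry special points (marked points or further bubbles). The dimension of the face is a sum of non-negative terms. An inner node of the seam tree with $p$ children contributes $p-2$. A bubble with $p$ special points contributes $p-2$ if it has one seam and $p-1$ otherwise.

In dimension $0$, the seam tree is a binary tree $S$ and the bubbles with one seam are the inner nodes of a binary tree $B$. Their positions over $S$ are given by $\lambda$. The other bubbles have a single special point and are determined by these data. In dimension $1$, exactly one of the terms is equal to $1$. It comes from a bubble with one seam and three special points, from a bubble with two seams and two special points on the same seam, from such a bubble with its two special points on distinct seams, or from a ternary node of the seam tree. The two degenerations of the face then differ by a rotation, a slide, a twist, or a seam rotation, respectively. Only Definitions \ref{Def.conf} and \ref{Def.moves} are used in the sequel.

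The following observation will be used repeatedly. All the inner nodes of $B$ placed at a non-root node $s$ of $S$ can be brought to the parent of $s$ with one slide each. It suffices to treat every such node of $B$ before its children.

Denote by $A(m)$ the largest number of rotations needed to transform a binary tree with $m$ leaves into another one. Such a tree can be turned into a left comb with at most $m$ rotations, each of which lengthens its leftmost branch. Hence $A(m)\leq2m$. Two published results will be needed.

\begin{thrm}[\cite{Pournin2014}]\label{Thm.assoc}
If $m\geq12$, then $A(m)=2m-8$.
\end{thrm}

\begin{thrm}[\cite{GilbertMoore1959}]\label{Thm.GM}
If $p_1,\ldots,p_r$ are positive numbers whose sum is $1$, then there is a binary tree with leaves $1,\ldots,r$ from left to right in which every leaf $i$ has depth at most $\log_2(1/p_i)+2$.
\end{thrm}

\section{The diameter for arbitrary distributions of points}\label{Sec.general}

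The upper bound is obtained by connecting every configuration to a fixed one. The first step is to release the tree $S$. Call a configuration \emph{raised} when all the inner nodes of $B$ are placed at the root of $S$. In a raised configuration, every rotation of $B$ and every rotation of $S$ is a move, and it results in a raised configuration.

The \emph{weight} of a node of $S$ is the number of points on its lines.

\begin{lem}\label{Lem.raise}
Any configuration can be transformed into a raised one with at most $3H+2N+2r$ moves. If $n_1=N$, then $N+2r$ moves are sufficient.
\end{lem}

\begin{proof}
For each inner node of $S$, select a child of largest weight and call the other child \emph{light}. The edges to the selected children partition the nodes of $S$ into \emph{heavy paths}. Each of them starts at the root or at a light node and ends at a leaf. These paths are computed once, in the initial tree. They are processed one at a time, in such a way that a path comes after all the paths that start below its first node.

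Consider a heavy path $I_0\supset I_1\supset\cdots\supset I_p$. Processing it will only modify $S$ strictly below $I_0$. It will bring all the inner nodes of $B$ placed at descendants of $I_0$ to the parent of $I_0$, or to $I_0$ itself if $I_0$ is the root. Hence, when its turn comes, the path is still present in $S$, and the inner nodes of $B$ placed at descendants of $I_0$ are all placed on the path.

For $j=1,\ldots,p$ in this order, the following situation is reached. No inner node of $B$ is placed strictly below $I_0$, except at $I_j,\ldots,I_p$. The subtree below $I_j$ has not been modified while processing this path. Finally, the subtree below $I_0$ has one of the forms
\begin{equation}\label{Eq.forms}
(L\,I_j)\mbox{,}\qquad(I_j\,R)\mbox{,}\qquad((L\,I_j)\,R)\mbox{,}\qquad(L\,(I_j\,R))\mbox{.}
\end{equation}
This holds from the start when $j=1$. In this situation, bring the inner nodes of $B$ placed at $I_j$ to $I_0$, with at most two slides each.

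If $j<p$, let $K$ be the sibling of $I_{j+1}$. By symmetry, it can be assumed that $K$ is the left child of $I_j$. If the form is $(I_j\,R)$, then it is also $((K\,I_{j+1})\,R)$ and there is nothing to do. Otherwise, at most one seam rotation makes $L$ the sibling of $I_j$, and another one changes $(L\,(K\,I_{j+1}))$ into $((L\,K)\,I_{j+1})$. These seam rotations remove $I_j\cup R$ and $I_j$, where nothing is placed, so they are allowed. The desired situation now holds for $j+1$. Once $I_p$ has been treated, slide the inner nodes of $B$ placed at $I_0$ to the parent of $I_0$, unless $I_0$ is the root.

The configuration is raised when all the paths have been processed. At most two seam rotations are performed for each inner node of the initial tree $S$, hence at most $2r$ in total. Now consider an inner node $x$ of $B$, and let $q$ be the number of light nodes between its initial place and the root, that place included. This node travels along $q+1$ heavy paths, so it slides at most $3q+2$ times. Associate with $x$ the rightmost point of its left subtree, and let $i$ be the line of that point. The initial place of $x$ contains $i$ and has weight at least $n_i$. Since a light node has at most half the weight of its parent, $q\leq\log_2(N/n_i)$. Distinct inner nodes are associated with distinct points. There are therefore at most $3H+2N$ slides.

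If $n_1=N$, then all the nodes of $B$ are placed on the heavy path from the root to leaf $1$. Only the second form in (\ref{Eq.forms}) occurs along that path, and each node of $B$ slides at most once.
\end{proof}

The second step is to sort the points according to their lines. For each node $s$ of $S$ with positive weight, define a tree $C(s)$, together with places for its nodes, as follows. If $s$ is a leaf, $C(s)$ is the left comb on the points of that line, all of whose nodes are placed at $s$. If $s$ has exactly one child $s'$ of positive weight, then $C(s)=C(s')$. If its left child $s'$ and its right child $s''$ both have positive weight, then $C(s)=(C(s')\,C(s''))$, with the root placed at $s$.

\begin{lem}\label{Lem.sort}
Consider a configuration and a node $s$ of $S$. Assume that the points on the lines in $s$ are the leaves of a subtree of $B$, and that this subtree is a left comb whose inner nodes are placed at $s$. Then it can be transformed into $C(s)$, without any other change, with at most
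$$
3\sum_{i\in s}n_id_s(i)
$$
moves, where $d_s(i)$ is the distance in $S$ from $s$ to leaf $i$.
\end{lem}

\begin{proof}
The proof is by induction on the number of lines in $s$. If $s$ is a leaf, the subtree is already $C(s)$. Otherwise, let $p_1,\ldots,p_m$ be the leaves of the comb from left to right. Call a subtree of $B$ \emph{pure} if it is a left comb, if its points all lie on the lines of one child of $s$, and if its inner nodes are placed at that child. This child is the \emph{side} of the subtree. A single point is pure.

For $t=1,\ldots,m$, the subtree that contains $p_1,\ldots,p_t$ will be made either pure, or equal to $(X\,Y)$, where $X$ and $Y$ are pure with distinct sides and the root is placed at $s$. This holds when $t=1$. Assume that it holds for some $t<m$.

First suppose that the current subtree is a pure tree $X$. If $p_{t+1}$ has the same side as $X$, one slide makes $(X\,p_{t+1})$ pure. Otherwise, $(X\,p_{t+1})$ already has the second form. Now suppose that the current subtree is $(X\,Y)$. A twist is allowed at its root. After at most one twist, it can thus be assumed that $p_{t+1}$ has the same side as $Y$. The two upper nodes of $((X\,Y)\,p_{t+1})$ are placed at $s$, and a rotation changes this tree into $(X\,(Y\,p_{t+1}))$. One slide then makes $(Y\,p_{t+1})$ pure.

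Each step takes at most three moves. If two pure trees remain at the end, at most one more twist puts them in the same order as their sides. At most $3m$ moves have been used. Applying the induction hypothesis to each of the remaining pure trees completes the proof.
\end{proof}

For the lower bound, $S$ and $\lambda$ are deleted from the configurations. Slides and seam rotations then have no effect, and a path becomes a sequence of rotations and twists. Sleator, Tarjan, and Thurston have shown that only exponentially many trees are reached by such sequences \cite{SleatorTarjanThurston1992}. Their argument is given here with the constants that will be used.

\begin{lem}\label{Lem.code}
From a binary tree with $N$ labeled leaves, at most $16^m(16/3)^{N-1}$ trees can be reached with at most $m$ rotations and twists.
\end{lem}

\begin{proof}
Give names to the inner nodes. A rotation that involves a node $y$ and its child $x$ is understood to make $y$ a child of $x$. For any sequence of operations, record one word for each inner node as follows. A twist at $x$ appends $\mathsf{T}$ to the word of $x$. A rotation that involves $y$ and its child $x$ appends $\mathsf{U}$ to the word of $x$. It also appends $\mathsf{L}$ or $\mathsf{R}$ to the word of $y$, according to whether $x$ was the left or the right child of $y$.

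These words determine the final tree. Indeed, consider two sequences with the same words, and let $\nu$ be the first operation of the first sequence. In the second sequence, the first operation that involves a node of $\nu$ is $\nu$ itself. This is clear when $\nu$ is a twist. If $\nu$ is a rotation that involves $y$ and, say, its left child $x$, then $x$ remains the left child of $y$ as long as neither node is involved in an operation. The words of $x$ and $y$ start with $\mathsf{U}$ and $\mathsf{L}$, and either letter forces the first such operation to be $\nu$. Operations that involve disjoint sets of nodes rewrite disjoint parts of the tree, so they commute. Therefore, $\nu$ can be brought to the front of the second sequence without changing its words or its result. The claim follows by induction on the length of the sequences.

Give the value $1/16$ to $\mathsf{T}$ and the value $1/4$ to each of the other three letters. The value of a tuple of words is the product of the values of its letters. As the four values sum to $13/16$, the values of all the $(N-1)$-tuples of words sum to $(16/3)^{N-1}$. A tuple recorded from at most $m$ operations has value at least $16^{-m}$, and the bound follows.
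\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.1}]
Apply Theorem \ref{Thm.GM} with $p_i=n_i/(2N)+1/(2r)$. This provides a tree $S^\star$ in which every leaf $i$ such that $n_i>0$ has depth at most $\log_2(N/n_i)+3$. Starting from any configuration, first raise it using Lemma \ref{Lem.raise}. Then change $S$ into $S^\star$ with at most $2r$ seam rotations, and $B$ into a left comb with at most $N$ rotations. Finally, apply Lemma \ref{Lem.sort} at the root of $S^\star$, which takes at most $3H+9N$ moves. The resulting configuration does not depend on the initial one, and it has been reached with at most $6H+12N+4r$ moves. This proves the upper bound.

For the lower bound, observe that a rotation or a twist changes the number of inner nodes that are left children by at most one. Hence, at least $m-2$ such operations are needed to transform a left comb with $m$ leaves into a right comb.

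Let $V$ be a raised configuration whose two trees are left combs. Consider the raised configurations $V'=(S',B',\lambda')$ such that $S'$ is a right comb. Here $B'$ can be any tree allowed by Definition \ref{Def.conf}. Every path from $V$ to $V'$ contains at least $r-2$ seam rotations. Consequently, all these trees $B'$ can be reached from the tree $B$ of $V$ with at most
$$
m=\Delta(\n)-r+2
$$
rotations and twists. Taking for $B'$ a right comb yields
\begin{equation}\label{Eq.low1}
m\geq N-2\mbox{.}
\end{equation}
Moreover, the number of possible orders for the leaves of $B'$ is
$$
\frac{N!}{n_1!\cdots n_r!}\geq\frac{(N/e)^N}{\prod_{n_i>0}n_i^{n_i}}=2^He^{-N}\mbox{.}
$$
By Lemma \ref{Lem.code}, $2^H\leq16^m(16e/3)^N\leq16^{m+N}$. In other words,
\begin{equation}\label{Eq.low2}
m\geq\frac{H}{4}-N\mbox{.}
\end{equation}
Adding two thirds of (\ref{Eq.low1}) to one third of (\ref{Eq.low2}) gives $m\geq H/12+N/3-4/3$, which implies the announced lower bound.
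\end{proof}

\section{The diameter when a single line is occupied}\label{Sec.single}

In this section, $n_i=N$. No twist is possible, and the points can be identified with $1,\ldots,N$ in the order in which they appear in $B$. The rotations and the slides along a path will be counted separately. The rotations are counted by deleting points, which is the counterpart for trees of the deletion of vertices from a triangulated polygon \cite{Pournin2014}. For a non-empty set $X$ of points, denote by $B|X$ the binary tree obtained from $B$ by deleting the subtrees with no leaf in $X$ and then suppressing the nodes left with one child.

\begin{lem}\label{Lem.delete}
Let $X_1,\ldots,X_k$ be disjoint, non-empty intervals of points. A rotation of $B$ changes at most one of the trees $B|X_t$, and it changes that tree by a rotation.
\end{lem}

\begin{proof}
Say the rotation exchanges $((P\,Q)\,R)$ and $(P\,(Q\,R))$. If $X_t$ misses one of $P$, $Q$, and $R$, then $B|X_t$ is unchanged. Otherwise, $B|X_t$ undergoes a rotation. In that case the interval $X_t$ contains all the leaves of $Q$, which can only happen for one value of $t$.
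\end{proof}

In order to count the slides, the inner nodes of $B$ need to be followed along a path. A \emph{gap} is a pair of consecutive points. Sending a gap to the lowest common ancestor of its two points is a bijection from the gaps to the inner nodes of $B$. The \emph{position} of a gap is the interval where the corresponding node is placed. Rotations and seam rotations do not change the position of any gap. A slide changes the position of exactly one gap, and only one endpoint of that position.

\begin{lem}\label{Lem.meet}
Consider two gaps $g$ and $h$ and a path of configurations. Assume that the position of $g$ is strictly contained in that of $h$ at one end of the path, and strictly contains it at the other end. Then $g$ and $h$ have the same position in some configuration along the path.
\end{lem}

\begin{proof}
In every configuration, both positions lie on the branch of $S$ from the root to leaf $i$. A move that changes one of them keeps $S$ and the other position fixed, and it shifts the changed position by one step along that branch. Hence a single move cannot reverse a strict inclusion between them.
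\end{proof}

The proof of Theorem \ref{Thm.2} relies on two configurations between which almost all the pairs of gaps have to meet. A gap that slides too few times cannot take part in enough of these meetings.

\begin{proof}[Proof of Theorem \ref{Thm.2}]
As $H=0$, Lemma \ref{Lem.raise} transforms any configuration into a raised one with at most $cN+2r$ moves. Two raised configurations are at distance at most $A(N)+A(r)\leq2N+2r$. The upper bound follows.

For the lower bound, consider for $t=1,\ldots,k$ the interval of lines
$$
J_t=
\begin{cases}
[1,1+t]&\mbox{if }c=1\mbox{,}\\
[i-t,i+t]&\mbox{if }c=2\mbox{.}
\end{cases}
$$
These intervals contain $i$, are contained in $[1,r]$, and increase strictly with $t$. Fix a binary tree $S$ that has all of them as nodes. Split the points into $k$ intervals $X_1,\ldots,X_k$, called \emph{blocks}, whose sizes are $\lfloor N/k\rfloor$ or $\lceil N/k\rceil$. Each block has at least $12$ points. By Theorem \ref{Thm.assoc}, there are two binary trees $B_t$ and $B'_t$ on $X_t$ that are $2|X_t|-8$ rotations apart.

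Build a configuration $V$ on $S$ by placing the inner nodes of each $B_t$ at $J_t$, and by joining $B_1,\ldots,B_k$ with $k-1$ further inner nodes placed at the root of $S$. Build $V'$ in the same way from $B'_1,\ldots,B'_k$, but place the inner nodes of $B'_t$ at $J_{k+1-t}$. Consider any path from $V$ to $V'$. By Lemma \ref{Lem.delete}, the number of rotations along this path is at least
\begin{equation}\label{Eq.rot}
\sum_{t=1}^k(2|X_t|-8)=2N-8k\mbox{.}
\end{equation}

Say that a gap belongs to a block when both of its points do. There are $N-k$ such gaps, and at most $N/k$ in any one block. Call one of them \emph{lazy} if its position changes fewer than $2c$ times along the path. It will be shown that at most $13$ blocks contain a lazy gap.

Let $I$ be a position visited by a lazy gap of $X_t$. At most $c-1$ slides separate $I$ from the initial position $J_t$ or from the final position $J_{k+1-t}$ of that gap. If $c=1$, then $I$ is one of these two intervals. If $c=2$, then $I$ has the same left endpoint or the same right endpoint as one of them, and in this case either endpoint of an interval $J_u$ determines $u$. Therefore, in both cases, any given interval is visited by lazy gaps from at most four blocks.

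Now let $g$ be a lazy gap, if there is one. It visits at most four positions. By Lemma \ref{Lem.meet}, every gap of every other block visits one of these positions. Each of them is visited by lazy gaps from at most three blocks besides that of $g$. Hence at most $1+4\cdot3=13$ blocks contain a lazy gap, as claimed.

It follows that at least $N-k-13N/k$ gaps change their position $2c$ times or more. Since $c\leq2$, the number of slides along the path is at least
\begin{equation}\label{Eq.slides}
2cN-4k-\frac{52N}{k}\mbox{.}
\end{equation}
The sum of (\ref{Eq.rot}) and (\ref{Eq.slides}) is the desired lower bound.
\end{proof}

\section{Further remarks and questions}\label{Sec.conc}

When $\n=(N,0)$, a gap has only two possible positions. The same separation between rotations and slides then gives an exact value.

\begin{prop}\label{Prop.mult}
The multiplihedron $W_{(N,0)}$ has diameter $A(N)+N-1$. In particular, its diameter is $3N-9$ when $N\geq12$.
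\end{prop}

\begin{proof}
There is only one tree $S$, and each inner node of $B$ is placed at its root or at leaf $1$. Consider two configurations with $a$ and $a'$ inner nodes placed at leaf $1$. Both can be raised with $a+a'$ slides in total. Alternatively, all their inner nodes can be brought to leaf $1$ with $2(N-1)-a-a'$ slides. One of these two numbers is at most $N-1$, and in either case at most $A(N)$ rotations complete the path.

Conversely, take two trees that are $A(N)$ rotations apart. Place all the inner nodes of the first at the root of $S$ and all those of the second at leaf $1$. A path between these configurations contains at least $A(N)$ rotations and at least $N-1$ slides. The last assertion follows from Theorem \ref{Thm.assoc}.
\end{proof}

Note that seam rotations cannot be dispensed with, even between two configurations with the same tree $S$. Assume that $n_1=N$ and that $S$ is a left comb. If $S$ is kept fixed, then $(N-1)(r-1)$ slides are needed to bring all the inner nodes of $B$ from leaf $1$ to the root. By Theorem \ref{Thm.1}, $O(N+r)$ moves suffice when $S$ may change along the way.

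Theorem \ref{Thm.1} settles the order of magnitude of $\Delta(\n)$, but it does not provide a leading coefficient when the entropy is the dominant term.

\begin{question}
Does $\Delta(\n)/H$ converge when $H/(N+r)$ goes to infinity? In particular, does $\Delta(1,\ldots,1)/(r\log_2r)$ converge?
\end{question}

Similarly, Theorem \ref{Thm.2} is asymptotically sharp only when the lines are few compared to the points.

\begin{question}
What is the asymptotic behavior of $\Delta(\n)$ when a single line is occupied and $r/N$ converges to a positive number?
\end{question}

\begin{thebibliography}{99}

\bibitem{BackmanBottmanPoliakova2024}
S. Backman, N. Bottman, and D. Poliakova, \emph{Higher-categorical associahedra}, preprint (2024).

\bibitem{BackmanHoangPoliakova2026}
S. Backman, H. P. Hoang, and D. Poliakova, \emph{Hamilton cycles on 2-associahedra via phase-switching edges}, arXiv:2612.03998 (2026).

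\bibitem{Berendsohn2022}
B. A. Berendsohn, \emph{The diameter of caterpillar associahedra}, 18th Scandinavian Symposium and Workshops on Algorithm Theory (SWAT 2022).

\bibitem{Bottman2019}
N. Bottman, \emph{2-associahedra}, Algebr. Geom. Topol. \textbf{19} (2019), 743--806.

\bibitem{CardinalLangermanPerezLantero2018}
J. Cardinal, S. Langerman, and P. P\'erez-Lantero, \emph{On the diameter of tree associahedra}, Electron. J. Combin. \textbf{25} (2018), P4.18.

\bibitem{CeballosPilaud2016}
C. Ceballos and V. Pilaud, \emph{The diameter of type D associahedra and the non-leaving-face property}, European J. Combin. \textbf{51} (2016), 109--124.

\bibitem{GilbertMoore1959}
E. N. Gilbert and E. F. Moore, \emph{Variable-length binary encodings}, Bell System Tech. J. \textbf{38} (1959), 933--967.

\bibitem{MannevillePilaud2015}
T. Manneville and V. Pilaud, \emph{Graph properties of graph associahedra}, S\'em. Lothar. Combin. \textbf{73} (2015), B73d.

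\bibitem{Pournin2014}
L. Pournin, \emph{The diameter of associahedra}, Adv. Math. \textbf{259} (2014), 13--42.

\bibitem{Pournin2017}
L. Pournin, \emph{The asymptotic diameter of cyclohedra}, Israel J. Math. \textbf{219} (2017), 609--635.

\bibitem{SleatorTarjan1983}
D. D. Sleator and R. E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983), 362--391.

\bibitem{SleatorTarjanThurston1988}
D. D. Sleator, R. E. Tarjan, and W. P. Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. \textbf{1} (1988), 647--681.

\bibitem{SleatorTarjanThurston1992}
D. D. Sleator, R. E. Tarjan, and W. P. Thurston, \emph{Short encodings of evolving structures}, SIAM J. Discrete Math. \textbf{5} (1992), 428--450.

\end{thebibliography}

\end{document}
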